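# Digraph Colouring Beyond Brooks' Theorem: Degree and Arc-Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c$ be large and let $D$ be a digraph whose in- and out-degrees are at most $c+t$. We prove that if $(t+1)(t+2)<c$, then $D$ has dichromatic number greater than $c$ only when one of its closed neighbourhoods does. We also prove that $c$-dicolourability of such digraphs can be decided in polynomial time when $(t+1)^2<c$. Both ranges are best possible, the second unless P = NP. These results extend the theorems of Molloy and Reed to digraphs, where only the cases $t\le 1$ were known. The proof does not rely on the undirected theorems, and it also applies to hypergraphs. Finally, we show that $c$-dicolourability is NP-complete for digraphs of maximum local arc-connectivity $c+1$. The algorithm of Aboulker, Aubian and Charbit therefore covers the last tractable case for that parameter.

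## 1 Introduction

A *$c$-dicolouring* of a digraph $D$ is a partition of its vertices into $c$ possibly empty sets, none of which contains a directed cycle. The least such $c$ is the *dichromatic number* $\vec\chi(D)$, introduced by Neumann-Lara [13]. Replacing every edge of a graph $G$ by a digon gives a symmetric digraph with dichromatic number $\chi(G)$, so theorems on $\vec\chi$ contain theorems on $\chi$.

Let $\Delta_{max}(D)$ be the largest in- or out-degree of $D$. Let $\lambda(D)$ be the largest number of arc-disjoint directed paths from one vertex to another. By [13],
$$\vec\chi(D)\le \lambda(D)+1\le \Delta_{max}(D)+1 .$$
Mohar [10] described the digraphs that attain the second bound. Aboulker, Aubian and Charbit [1] described those that attain the first when $\lambda(D)\ge3$, and showed how to recognise them in polynomial time. We determine how far below these two bounds such results can extend.

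### 1.1 The undirected case

By Brooks' Theorem [5], for $c\geq 3$ a graph of maximum degree $c$ is $c$-colourable unless it contains $K_{c+1}$. Reed [14] proved the same for maximum degree $c+1$ when $c$ is large. Molloy and Reed then found the full range in which the obstructions remain local.

**Theorem 1.1** (Molloy and Reed [12]). *Let $c$ be large, and consider graphs of maximum degree at most $c+t$. If $(t+1)(t+2)<c$, such a graph is $c$-colourable if and only if all its closed neighbourhoods are. If $(t+1)^2<c$, then $c$-colourability of such graphs can be decided in polynomial time.*

When $c\ge3$ and $(t+1)^2\ge c$, the problem is NP-complete, as shown by Emden-Weinert, Hougardy and Kreuter [6].

For maximum local edge-connectivity, the analogue of Brooks' Theorem is due to Aboulker et al. [2] and to Stiebitz and Toft [18]. Bastida and Brettell [4] recently gave a list version.

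### 1.2 Our result: the directed case

A digraph is *$k$-vertex-dicritical* if it has dichromatic number $k$ and deleting any vertex lowers this number. A vertex is *universal* if it is joined by a digon to every other vertex.

**Theorem 1.2.** *There is $c_0$ such that the following holds for all $c\ge c_0$ and $t\geq 0$ with $(t+1)(t+2)<c$. Every $(c+1)$-vertex-dicritical digraph with $\Delta_{max}\le c+t$ has at most $c+t+1$ vertices, and all but at most $3t$ of them are universal.*

*In particular, a digraph with $\Delta_{max}\le c+t$ is $c$-dicolourable if and only if all its closed neighbourhoods are.*

The case $t=0$ is Mohar's theorem for large $c$. For $t=1$ there is a second obstruction, a directed triangle together with $c-1$ universal vertices. This case is due to Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca [8], who also treat other degree parameters. Kawarabayashi and Picasarri-Arrieta [9] bound $\vec\chi$ in terms of the degrees and the largest complete symmetric subdigraph. To our knowledge, no characterisation was known for any $t\ge2$.

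The range of $t$ is sharp already for graphs, by the following construction from [6, 12]. Suppose that $(t+1)(t+2)\ge c\ge t+2$. Take a clique $Z$ of size $c-1$, a stable set $B$ of size $t+2$ complete to $Z$, and a clique $K$ of size $c$. Join each vertex of $K$ to one vertex of $B$, using each vertex of $B$ at most $t+1$ times. The maximum degree is at most $c+t$, and all closed neighbourhoods are $c$-colourable. But in a $c$-colouring of the whole graph, $B$ would be monochromatic and its colour would be missing from $K$.

Our second theorem settles the complexity for every value of $\Delta_{max}$. Its hardness part is the result of [6].

**Theorem 1.3.** *Fix $c\ge c_0$ and $\Delta$. For digraphs with $\Delta_{max}\le\Delta$, deciding $c$-dicolourability is polynomial if $\Delta\le c+\lceil\sqrt c\,\rceil-2$, and NP-complete otherwise.*

Arc-connectivity behaves very differently. In the next statement, the polynomial part comes from [1, 13], and we add the hardness part.

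**Theorem 1.4.** *Fix $c\ge3$ and $\ell$. For digraphs with $\lambda\le\ell$, deciding $c$-dicolourability is polynomial if $\ell\le c$. It is NP-complete if $\ell\geq c+1$, even for symmetric digraphs.*

The overall plan of our proof is that of Molloy and Reed. We isolate the near-cliques, contract some colour classes inside them, treat reducers and near-reducers separately, and colour the contracted sets before the cliques. We replace their iterated random colouring by a counting argument in the style of Rosenfeld [15] and of Wanless and Wood [20]. We colour the cliques by sampling short lists, as in the palette sparsification of Assadi, Chen and Khanna [3]. Restricted to graphs, this gives a short proof of Theorem 1.1.

Two difficulties are specific to digraphs. Contracting an acyclic set does not preserve dicolourings, so we work in a larger class of objects that is closed under contraction. Also, a vertex may have a whole clique among its in-neighbours without belonging to it, so the direction in which a colour is avoided has to depend on the colour.

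Section 2 states the general theorem behind Theorems 1.2 and 1.3, and Section 3 collects tools. Sections 4 and 5 decompose a minimal counterexample, and Section 6 colours it. Section 7 contains the algorithm and the hardness proof. Section 8 treats hypergraphs, and Section 9 lists open questions.

## 2 Definitions

Digraphs are finite and have no loops or parallel arcs. Digons are allowed. A *neighbour* is an in- or out-neighbour. An out-neighbour of a set $A$ is a vertex outside $A$ that receives an arc from $A$, and in-neighbours of sets are defined likewise.

A *system* is a pair $(D,\mathcal A)$, where $D$ is a digraph and $\mathcal A$ is a family of subsets of $V(D)$, called *admissible*, such that:

* **(A1)** sets of size at most one are admissible, and so are subsets of admissible sets;
* **(A2)** if $A_1,A_2$ are disjoint admissible sets and no arc goes from $A_1$ to $A_2$, then $A_1\cup A_2$ is admissible.

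The acyclic sets of a digraph form a system, and the reader may keep this example in mind. Every subset of $V(D)$ induces a system.

Fix integers $c$ and $t\ge 0$, and put
$$\Delta=c+t,\qquad \mu=\Delta^{0.53}.$$
A *colouring* of a set of vertices uses colours from $[c]=\{1,\dots,c\}$ and has admissible colour classes. By (A2), an uncoloured admissible set may be given any colour that is absent from its out-neighbours, or absent from its in-neighbours. We call this colouring it *greedily*.

A system is *critical* if $V(D)$ has no colouring but every proper subset has one. In a critical system, all in- and out-degrees are at least $c$.

Two vertices *clash* if they form an inadmissible pair. By (A2), they are then joined by a digon. A *clique* is a set of pairwise clashing vertices.

Let $Z$ be a clique of size $c-1$, and let $B$ be a set of vertices each of which clashes with all of $Z$. The pair $(Z,B)$ is a *reducer* if $|B|=t+2$. It is a *near-reducer* if $|B|=t+1$ and $B$ is admissible. When $\Delta_{max}(D)\le\Delta$, the clique of a reducer has no neighbour outside $Z\cup B$, and at most $(t+1)(t+2)$ arcs leave $Z\cup B$.

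**Theorem 2.1.** *Let $c$ be large and $(t+1)^2<c$. Every critical system with $\Delta_{max}\le\Delta$ has at most $\Delta+3\mu$ vertices or contains a reducer.*

Until the end of Section 6 we assume $(t+1)^2<c$, so $t<\sqrt\Delta$. Inequalities are only claimed for large $c$.

## 3 Tools

We use the following standard forms of the Chernoff bounds and of the Lovász Local Lemma (see [11]).

**Lemma 3.1.** *Let $Y$ be a sum of independent random variables with values in $[0,b]$. Then $\Pr(Y\ge y)\le2^{-y/b}$ for $y\ge6\,\mathbb EY$, and $\Pr(Y\le\mathbb EY/2)\le e^{-\mathbb EY/(8b)}$.*

**Lemma 3.2.** *Consider finitely many events determined by independent random variables. Suppose that each event has probability at most $\exp(-\Delta^{0.01})$ and depends on at most $\Delta^{10}$ variables, and that each variable affects at most $\Delta^{10}$ events. Then with positive probability none of the events occurs.*

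The next result is the directed version of a theorem of Gallai.

**Theorem 3.3** (Stehlík [17]). *If a $k$-vertex-dicritical digraph has at most $2k-2$ vertices, then its vertex set splits into two non-empty parts that are completely joined by digons.*

We also need a fact about random subgraphs of dense bipartite graphs.

**Lemma 3.4.** *Let $H$ be a bipartite graph with parts $Z$ and $P$ of equal size $N\le\Delta$. Suppose that each vertex of $Z$ is non-adjacent to at most $\Delta^{0.9}$ vertices of $P$, and that each vertex of $P$ has degree at least $\Delta/25$. Keep each edge independently with probability $\Delta^{-0.7}$. Then the kept edges contain a perfect matching with probability at least $1-\exp(-\Delta^{0.2})$.*

*Proof.* If they do not, Hall's theorem gives $Z'\subseteq Z$ and $P'\subseteq P$ with $|Z'|+|P'|=N+1$ and no kept edge between them. Let $m=\min(|Z'|,|P'|)\ge1$.

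If $|P'|\ge\Delta/50$, each vertex of $Z'$ has at least $\Delta/100$ neighbours in $P'$. Otherwise $|Z\setminus Z'|<\Delta/50$, and each vertex of $P'$ has at least $\Delta/50$ neighbours in $Z'$. In both cases $H$ has at least $m\Delta/100$ edges between the two sets.

For each $m$ there are at most $2\Delta^{2m}$ choices of $(Z',P')$. The failure probability is thus at most $\sum_{m\ge1}2\Delta^{2m}\exp(-m\Delta^{0.3}/100)\le\exp(-\Delta^{0.2})$. ∎

## 4 First properties of a minimal counterexample

Suppose that Theorem 2.1 is false, and let $(D,\mathcal A)$ be a counterexample with the fewest vertices. Write $V=V(D)$. The system is critical, it has no reducer, and $|V|>\Delta+3\mu$.

**Lemma 4.1.** *There is no near-reducer.*

*Proof.* Let $(Z,B)$ be a near-reducer and put $X=Z\cup B$. Each vertex of $Z$ has at most one out-neighbour and at most one in-neighbour outside $X$. At most $(t+1)^2\le c-1$ arcs go from $B$ to $V\setminus X$.

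**Claim 1.** *Every colouring of $V\setminus X$ has a class $A$ such that $A\cup\{z\}$ is inadmissible for all $z\in Z$.*

Colour $B$ greedily, and try to assign the other $c-1$ colours bijectively to $Z$. Each $z\in Z$ is barred from at most one of them, namely the colour of its out-neighbour outside $X$. By Hall's theorem, the assignment exists unless a single colour is barred at every $z$. Since $V$ has no colouring, the claim follows.

As $V\setminus X$ has a colouring, Claim 1 shows that every $z\in Z$ does have an out-neighbour $z^+$ and an in-neighbour $z^-$ outside $X$. Let $Y=\{z^+,z^-:z\in Z\}$, and write $Z=\{z_1,\dots,z_{c-1}\}$ with cyclic indices.

Let $D'$ be obtained from $D-X$ by adding the arcs $z_i^-z_{i+1}^+$, omitting loops and repeated arcs. Then $\Delta_{max}(D')\le\Delta$. Put
$$\mathcal A'=\{A\subseteq V\setminus X:\ A\cup\{z\}\in\mathcal A\text{ for some }z\in Z\}.$$
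By (A2), a subset of $V\setminus X$ that lies in $\mathcal A\setminus\mathcal A'$ contains $Y$.

**Claim 2.** *$(D',\mathcal A')$ is a system.*

A vertex outside $X$ that clashes with all of $Z$ would give a reducer, so (A1) holds. For (A2), let $A_1,A_2\in\mathcal A'$ be disjoint, with no arc of $D'$ from $A_1$ to $A_2$. Suppose that $A_1\cup A_2\notin\mathcal A'$. This union lies in $\mathcal A$, so it contains $Y$.

If $z^+\in A_1$ and $z^-\in A_2$, then $A_2\cup\{z\}\in\mathcal A$, and no arc goes from $A_1$ to this set. This gives $A_1\cup A_2\in\mathcal A'$, a contradiction. Hence $z^+\in A_1$ implies $z^-\in A_1$. Moreover, $z_i^-\in A_1$ implies $z_{i+1}^+\in A_1$, because of the new arcs.

It follows that $Y\subseteq A_h$ for some $h\in\{1,2\}$. Choose $z$ with $A_h\cup\{z\}\in\mathcal A$. The vertex $z$ has no neighbour in the other set, so $A_1\cup A_2\cup\{z\}\in\mathcal A$ by (A2). This contradiction proves the claim.

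**Claim 3.** *We have $(t+1)^2=c-1$. Moreover, there is a near-reducer $(L,Y)$ such that every neighbour of a vertex of $Y$ lies in $Z\cup L$.*

By Claim 1, the system $(D',\mathcal A')$ has no colouring. Let $V'$ induce a critical subsystem of it. The set $V'$ has a colouring in the original system, and

> (†) every colouring of $V'$ in the original system has a class containing $Y$.

Fix such a colouring, and let $A$ be the class containing $Y$. We have $|Y|\ge2$, since a single vertex of $Y$ would have in-degree at most $t+1$ in $D'$.

Let $y\in Y$. By (†), $y$ cannot be moved to another class. So each of the other $c-1$ classes contains an in-neighbour and an out-neighbour of $y$ in $D$. Hence $y$ has at most $t+1$ in-neighbours and at most $t+1$ out-neighbours in $Z$. Counting the arcs $zz^+$ gives
$$|Y|\ge\frac{c-1}{t+1}\ge\max(t+1,3).$$
In particular, $\mathcal A'$ has no new clashing pair, and therefore no reducer. By minimality, $|V'|\le\Delta+3\mu$.

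Let $L$ be the set of vertices that form singleton classes. Then $|L|\ge2c-|V'|\ge\Delta-4\mu$. Each $u\in L$ clashes with all of $Y$. Also, $C\cup\{u\}$ is inadmissible for every class $C$ other than $A$ and $\{u\}$. Otherwise we could move $u$ to $C$ and put a vertex of $Y$ in its place, contrary to (†). Thus $L$ is a clique, and each $u\in L$ has at least $|Y|+c-2$ out-neighbours.

All new arcs have both ends in $Y$, so every vertex of $V'$ has at least $c-1$ in-neighbours in $D[V']$. Any four vertices of $V'\setminus L$ therefore have a common in-neighbour in $L$.

Choose a representative in each class other than $A$, and let $s$ be the number of vertices of $V'\setminus Y$ that are not representatives. Take $\min(s,2)$ of these vertices, together with the representatives of their classes when these exist. A common in-neighbour in $L$ has at least $|Y|+c-2+\min(s,2)$ out-neighbours. Hence $|Y|+\min(s,2)\le t+2$.

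If $|Y|=t+2$, then $s=0$ and $(L,Y)$ is a reducer. So $|Y|=t+1$ and $s\le1$. Now equality holds in the count of the arcs $zz^+$, and likewise for the arcs $z^-z$. Thus $(t+1)^2=c-1$. Each $y\in Y$ has exactly $t+1$ in-neighbours in $Z$, exactly one in each class other than $A$, and no others. The same holds for out-neighbours.

Suppose that a class other than $A$ is a pair $\{v,v'\}$. Then $A=Y$ and $|L|=c-2$. Both $v$ and $v'$ have at least $c$ out-neighbours in $V'$, so both have an out-neighbour in $Y$. Thus $Y$ splits into two non-empty sets: the set $Y_v$ of out-neighbours of $v$ and the set $Y_{v'}$ of out-neighbours of $v'$. The sets $Y_v\cup\{v'\}$ and $Y_{v'}\cup\{v\}$ are admissible, which contradicts (†). Hence $|L|=c-1$, and the claim is proved.

Apply Claim 3 repeatedly. Since $D$ is finite, we obtain a cyclic sequence of near-reducers $(Z_i,B_i)$ with the following properties. All neighbours of vertices of $B_i$ lie in $Z_{i-1}\cup Z_i$, and $B_i$ spans no arc. All neighbours of vertices of $Z_i$ lie in $Z_i\cup B_i\cup B_{i+1}$. The union $U$ of these sets is thus joined to $V\setminus U$ by no arc.

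The neighbourhood of a vertex of $B_i$ is covered by two cliques, whereas a vertex of $Z_k$ has $t+1\ge3$ pairwise non-adjacent neighbours. So $\bigcup B_i$ and $\bigcup Z_i$ are disjoint. The first set spans no arc, and the components of the second are cliques of size $c-1$. Hence $U$ has a colouring. So does $V\setminus U$, and therefore so does $V$, a contradiction. ∎

Call a vertex *dense* if its out-neighbourhood contains at most $\Delta^{1.52}$ admissible pairs.

**Lemma 4.2.** *The out-neighbourhood of a dense vertex contains a clique of size at least $\Delta-\mu$.*

*Proof.* Let $v$ be dense. Let $Y$ be the set of out-neighbours of $v$ that lie in at most $\Delta/100$ of these admissible pairs. Then $|Y|\ge c-200\Delta^{0.52}$, and each vertex of $Y$ clashes with at least $0.98\Delta$ vertices of $Y$.

Suppose that $Y$ contains $2t+2$ disjoint admissible pairs. Take a colouring of $V\setminus Y$ and colour these pairs greedily, with one colour for each pair. This is possible because each pair has at most $\Delta/25+4t+4$ coloured out-neighbours.

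Let $Y'$ be the set of uncoloured vertices that clash with both vertices of at least $t+1$ of the pairs. For each pair, at most $\Delta/50$ uncoloured vertices fail to clash with both of its vertices. So at most $\Delta/25$ uncoloured vertices lie outside $Y'$. Each of them has more than $t$ out-neighbours in $Y'$, and we colour them greedily first. Each vertex of $Y'$ then sees at most $\Delta-(t+1)<c$ colours on its out-neighbours, so we can finish greedily. This is a contradiction.

Removing a maximal family of disjoint admissible pairs from $Y$ therefore leaves a clique of size at least $|Y|-4t-4\ge\Delta-\mu$. ∎

## 5 Clusters and items: a decomposition

Fix a maximal family of disjoint cliques of size at least $\Delta-\mu$. For a clique $K$ of the family, the *cluster* of $K$ is the set $X$ of vertices that have at least $0.9\Delta$ in-neighbours and at least $0.9\Delta$ out-neighbours in $K$. Clusters are pairwise disjoint, and $K\subseteq X$.

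We have $|K|\le\Delta+1$, and each vertex of $K$ has at most $\mu+1$ out-neighbours and at most $\mu+1$ in-neighbours outside $K$. Counting the arcs that leave $K$ gives $|X\setminus K|\le2\mu$. So $X\ne V$, and $X$ has a colouring.

Every clique of size at least $\Delta-\mu$ meets some clique $K$ of the family, and then shares at least $\Delta-2\mu-1$ vertices with it. By Lemma 4.2,

$$\text{every dense vertex has at least }\Delta/2\text{ out-neighbours in some cluster.}\tag{1}$$

### 5.1 Partitioning a cluster

Partition each cluster $X$ into $c$ admissible, possibly empty, *classes*, so that the sum of the squares of their sizes is minimum. For a class $C$, let $e^+(C)$ be the number of arcs from $C$ to $V\setminus X$, and let $e^-(C)$ be the number of arcs from $V\setminus X$ to $C$. A bound on $e^\pm$ is a bound on both numbers.

A class is *wide* if $\max(e^+(C),e^-(C))>0.6\Delta$. It is *small* if it is a singleton and $e^\pm(C)\le2\mu$.

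A class contains at most one vertex of $K$. So at least $\Delta-3\mu$ vertices of $K$ form small classes, and at most $2\mu$ non-empty classes are not small.

**Lemma 5.1.** *Suppose that a cluster $X$ has a wide class $B$, and call $j=t+2-|B|$ its defect. Then $B$ is the only wide class of $X$, we have $j\ge2$, and:*

1. *$e^\pm(B)\le c-j\sqrt\Delta/4$;*
2. *every singleton class $C$ satisfies $e^\pm(C)\le j$, and is therefore small;*
3. *at most $2j$ classes other than $B$ are not singletons.*

*Proof.* Put $b=|B|$. Each vertex of $X$ has at most $0.1\Delta$ in-neighbours and at most $0.1\Delta$ out-neighbours outside $X$, so $b\ge7$. The choice of the partition has two consequences.

First, if $C,C'$ are classes with $|C|\ge|C'|+2$ and $v\in C$, then $C'\cup\{v\}$ is inadmissible. In particular, no class is empty, and every singleton clashes with all vertices of every class of size at least three.

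Second, if $\{z\}$ is a class and $C$ is another class of size at most two, then $C\cup\{z\}$ is inadmissible. Otherwise we could move $z$ to $C$ and put a vertex of $B$ in its place.

Let $\{z\}$ be a class, and let $p(z)$ count the classes of size two that consist of out-neighbours of $z$. The vertex $z$ has an out-neighbour in every other class, and it has at most $c+t$ out-neighbours in all. Therefore
$$e^+(\{z\})+p(z)+\sum_{C\ne B,\ |C|\ge3}(|C|-1)\ \le\ j.\tag{2}$$
This inequality and its analogue for in-neighbours give $j\ge0$ and statement 2.

By (2), at most $j/2$ classes other than $B$ have size at least three. Any two vertices of $X$ have at least $0.8\Delta-1$ common in-neighbours in $K$. At least $0.7\Delta$ of these form singleton classes. Summing (2) over all singletons shows that at most $j/0.7$ classes have size two. This proves statement 3.

Let $s$ be the number of classes of size at least $b-1$, including $B$. Each vertex of $B$ has an in-neighbour and an out-neighbour in each of the other $c-s$ classes, so $e^\pm(B)\le b(t+s)$. By (2), $s(b-2)\le t$. If $s\ge2$, then $e^\pm(B)\le t^2/2+4t\le0.6\Delta$, a contradiction. So $s=1$. Thus $B$ is the unique largest class, and hence the only wide class. Moreover,
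$$e^\pm(B)\le(t+2-j)(t+1)\le c-1-(j-1)(t+1).\tag{3}$$

If $j\le1$ and all other classes are singletons, then $X$ is a reducer or a near-reducer, which is impossible. The remaining case with $j\le1$ is that $j=1$ and there is a class of size two. Then some singleton $z$ has $p(z)=1$, and by (2) it has no out-neighbour outside $X$. Take a colouring of $V\setminus X$. Give distinct colours greedily to $B$, then to the classes of size two, and then to the singletons, ending with $z$. This succeeds: $e^+(B)\le c-1$, a pair has $e^+\le0.2\Delta$, and each singleton before $z$ has at least two unused colours and $e^+\le1$. We obtain a colouring of $V$, a contradiction.

Hence $j\ge2$. As $B$ is wide, (3) gives $t+1\ge\sqrt\Delta/2$, and statement 1 follows. ∎

### 5.2 Guests and items

A wide class of one cluster may be joined to almost all of another cluster. We deal with this by merging it with a class of that cluster.

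Let $X$ be the cluster of $K$. A wide class of another cluster is a *guest* of $X$ if it has at least $0.9\Delta$ in-neighbours and at least $0.9\Delta$ out-neighbours in $K$. By Lemma 5.1, a wide class is a guest of at most one cluster. Counting the arcs that leave $K$ shows that $X$ has at most $2\mu$ guests. If $X$ has a wide class of defect $j$, then it has at most $2j$ guests, because each guest has at least $0.8\Delta$ in-neighbours among the singletons of $X$.

Call the non-wide classes of $X$ its *boxes*. We add the guests of $X$ to the boxes one at a time. A box, with its current contents, is *open* to a guest $B$ if it contains no out-neighbour of $B$ or no in-neighbour of $B$. Since $e^+(B)\le c-\sqrt\Delta/2$, at least $\sqrt\Delta/3$ boxes are open. We put $B$ in an open box that contains the fewest guests. Boxes remain admissible, and no box receives more than $1+6\mu/\sqrt\Delta\le7\Delta^{0.03}$ guests.

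Once this has been done for all clusters, we use the following terms.

* The *items* are the non-empty boxes, the wide classes that are not guests, and the single vertices outside all clusters. They partition $V$ into admissible sets.
* The *members* of a cluster $X$ are its non-empty boxes and the item that contains its wide class, if it has one. There are at most $c$ members, and they cover $X$ and its guests.
* The *core* $Z(X)$ is the set of vertices that form a small class of $X$ to which no guest was added. Each core vertex is an item, and it is a member of only one cluster.
* An arc is *external* if it joins two distinct items that are not members of a common cluster.

We have $|Z(X)|\ge\Delta-5\mu$, and at most $4\mu$ members of $X$ are not core vertices. Each item is a member of at most $8\Delta^{0.03}$ clusters.

**Lemma 5.2.** *A box is left by at most $0.8\Delta$ external arcs and entered by at most $0.8\Delta$ external arcs. For any item, both numbers are at most $\Delta$. If an item is not a member of a cluster $X$, then it has at most $0.91\Delta$ out-neighbours in $Z(X)$ or at most $0.91\Delta$ in-neighbours in $Z(X)$.*

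*Proof.* Consider the external arcs that leave a box of a cluster $X$. The original class contributes at most $0.6\Delta$ of them, and the first guest at most $0.1\Delta$.

When a later guest $B$ was added, every open box already contained a guest, so at most $2\mu$ boxes were open. Hence $B$ has out-neighbours in at least $c-1-2\mu$ boxes of $X$. By Lemma 5.1, it contributes at most $2\mu$ external arcs. The total is at most $0.7\Delta+14\Delta^{0.56}\le0.8\Delta$.

Entering arcs are counted in the same way. The bound $\Delta$ is clear for the other items.

For boxes, the last statement follows from the first. For outside vertices and for wide classes, it follows from the definitions of clusters and guests, since $|Z(X)\setminus K|\le2\mu$. ∎

### 5.3 Weights and escorts

An item $I$ is *heavy for $X$* if at least $\Delta^{0.9}$ external arcs join it to $Z(X)$, counting both directions. Let $w_X(I)$ be the number of these arcs if $I$ is not heavy for $X$, and let $w_X(I)=0$ otherwise. We extend $w_X$ additively to sets of items.

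The total $w_X$-weight is at most $4\mu\Delta=4\Delta^{1.53}$. Each item has non-zero weight for at most $2\Delta$ clusters. Core vertices are never heavy.

The *escort* of $X$ consists of its non-core members and the items heavy for $X$. It has size at most $5\Delta^{0.63}$. Two items in a common escort are *rivals*. An item lies in at most $3\Delta^{0.1}$ escorts, so it has at most $15\Delta^{0.73}$ rivals.

A cluster is *late* if it has a wide class of defect $j\le\Delta^{0.3}$ that is neither a guest nor heavy for any cluster. All other clusters are *early*. Let $X$ be late. By Lemma 5.1, at most $2\Delta^{1.3}$ external arcs meet $Z(X)$, and the escort of $X$ has size at most $1+4j+2\Delta^{0.4}\le3\Delta^{0.4}$. The wide class of $X$ is an item, and it lies in no other escort.

We split the non-core items into three sets:

* $W$ consists of the wide classes of the late clusters;
* $S$ consists of the other items that lie in an escort;
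* $R$ consists of the remaining items, all of which are vertices outside the clusters.

**Lemma 5.3.** *For each $I\in S$, in one of the two directions, at most $c-\Delta^{0.8}/4$ external arcs join $I$ to non-core items.*

*Proof.* If $I$ is heavy for some cluster, then in one direction at least $\Delta^{0.9}/2$ of its at most $\Delta$ external arcs meet a core. Otherwise $I$ is a box or a wide class of defect greater than $\Delta^{0.3}$, and Lemma 5.2 or Lemma 5.1 applies. ∎

## 6 Colouring the items: the structure theorems

We now colour $V$, giving one colour to each item. A partial colouring is *valid* if its classes are admissible and rivals have distinct colours.

A colour is *free* for an uncoloured non-core item $I$ if no rival of $I$ has it, and it is absent from the heads of all external arcs leaving $I$ or from the tails of all external arcs entering $I$. Suppose that the clusters of which $I$ is a member have uncoloured cores. Then giving $I$ a free colour preserves validity, since a non-external arc can join $I$ only to a rival or to one of these cores.

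A colouring of a set $U$ of items is *balanced for $X$* if, for each colour, the items of $U$ with that colour have total $w_X$-weight at most $\Delta^{0.95}$.

**Lemma 6.1.** *Let $\varphi$ be a valid partial colouring. Let $U$ be a set of uncoloured non-core items such that every cluster with a member in $U$ has an uncoloured core. Let $\mathcal X$ be a set of clusters and let $\beta\ge1$. Suppose that:*

1. *$w_X(U)\le\beta\Delta^{0.9}$ for all $X\in\mathcal X$;*
2. *in every valid extension of $\varphi$ to a subset of $U$, each uncoloured item of $U$ has at least $2\beta$ free colours.*

*Then $\varphi$ has a valid extension to $U$ such that the colouring of $U$ is balanced for all $X\in\mathcal X$.*

*Proof.* For $U'\subseteq U$, let $g(U')$ count the colourings of $U'$ that extend $\varphi$ validly and are balanced for all $X\in\mathcal X$. We have $g(\emptyset)=1$. It suffices to prove, by induction on $|U'|$, that $g(U')\ge\beta g(U'-I)$ for every $I\in U'$.

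Extend the colourings counted by $g(U'-I)$ in all ways by a free colour for $I$. This gives at least $2\beta g(U'-I)$ valid colourings of $U'$. Let $f$ be the number of those that are not balanced.

In such a colouring, there is $X\in\mathcal X$ with $w_X(I)>0$ for which the colour class of $I$ in $U'$ has weight more than $\Delta^{0.95}$. All weights are below $\Delta^{0.9}$. Hence the sum of $w_X(J_1)\cdots w_X(J_{50})$, over all sequences of $50$ distinct items other than $I$ in this class, is at least $(\Delta^{0.95}/2)^{50}$.

Now fix a sequence $J_1,\dots,J_{50}$ of distinct items of $U'-I$. By induction, the number of our colourings in which $I,J_1,\dots,J_{50}$ have the same colour is at most
$$c\,g(U'\setminus\{I,J_1,\dots,J_{50}\})\le c\,\beta^{-50}g(U'-I).$$
Summing over the sequences with their weights, and over the at most $2\Delta$ choices of $X$, we get
$$f\le2\Delta\left(\frac{2\beta\Delta^{0.9}}{\Delta^{0.95}}\right)^{50}c\,\beta^{-50}g(U'-I)\le2^{51}\Delta^{-1/2}g(U'-I)\le g(U'-I).$$
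Therefore $g(U')\ge(2\beta-1)g(U'-I)\ge\beta g(U'-I)$. ∎

**Lemma 6.2.** *The set $R$ has a valid colouring that is the union of three colourings, each balanced for all clusters.*

*Proof.* Call $v\in R$ *full* if it has more than $c-\sqrt\Delta$ out-neighbours in $R$. A full vertex has fewer than $2\sqrt\Delta$ out-neighbours outside $R$, so it is not dense, by (1). Its out-neighbours in $R$ therefore contain at least $\Delta^{1.52}/2$ admissible pairs.

Label the vertices of $R$ independently. A vertex receives each label $x\in[c]$ with probability $\rho=1/(100\Delta)$. It is *postponed* with probability $\Delta^{-1/4}$, and otherwise it receives no label.

A colour $x$ is *good* for a full vertex $v$ if some admissible pair $\{u,u'\}$ of out-neighbours of $v$ is labelled $x$, and no other out-neighbour of $v$ or neighbour of $u$ or $u'$ is labelled $x$. We want the following to hold.

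* (a) Every full vertex has at least $2\sqrt\Delta$ good colours.
* (b) Every vertex of $R$ with at least $\Delta/2$ out-neighbours in $R$ has at least $\Delta^{3/4}/4$ postponed out-neighbours.
* (c) For every cluster $X$ and colour $x$, the vertices labelled $x$ have $w_X$-weight at most $\Delta^{0.95}$.
* (d) For every cluster $X$, the postponed vertices have $w_X$-weight at most $\Delta^{1.3}$.

The expectations in (b), (c) and (d) are, respectively, at least $\Delta^{3/4}/2$, at most $\Delta^{0.53}$, and at most $4\Delta^{1.28}$. By Lemma 3.1, each of these conditions fails with probability at most $2^{-\Delta^{0.05}}$.

For (a), let $v$ be full, and let $M\ge\Delta^{1.52}/2$ be the number of admissible pairs among its out-neighbours in $R$. Give each of these out-neighbours a weight equal to the number of such pairs that contain it. These weights are at most $\Delta$, and the expected weight of the vertices with a label in $[c]$ is at most $M/50$. So, except with probability $2^{-M/(2\Delta)}$, at least $M/2$ pairs have no label in $[c]$.

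Reveal the labels $1,\dots,c$ in turn. At turn $x$, each vertex that is still unlabelled receives $x$ independently, with a probability between $\rho$ and $2\rho$. Different pairs cannot both make $x$ good. So if at least $M/2$ pairs are still unlabelled, then $x$ is good with conditional probability at least
$$(M/2)\rho^2(1-2\rho)^{5\Delta}\ge M\rho^2/4 .$$
Count turn $x$ as a success if $x$ is good or if fewer than $M/2$ pairs are unlabelled at its start. The number of successes stochastically dominates a binomial variable of mean $cM\rho^2/4\ge\Delta^{0.52}/10^5$. By Lemma 3.1, condition (a) fails at $v$ with probability at most $\exp(-\sqrt\Delta)$.

Each bad event depends on at most $\Delta^3$ labels, and each label affects at most $\Delta^3$ events. By Lemma 3.2, we can fix a labelling that satisfies (a)–(d).

For each $x$, give colour $x$ to those connected components of the vertices labelled $x$ that are admissible. This colouring is valid by (A2), and it is balanced by (c). Every good colour of a full vertex now appears on two of its out-neighbours.

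Next, apply Lemma 6.1 with $\beta=\Delta^{0.7}$ to the uncoloured vertices of $R$ that are not postponed. By (b), each of them always has at least $\Delta^{3/4}/4-t\ge2\beta$ free colours.

Finally, apply Lemma 6.1 with $\beta=\sqrt\Delta/2$ to the postponed vertices. Its first hypothesis follows from (d). The second holds because every vertex of $R$ sees at most $c-\sqrt\Delta$ colours on its out-neighbours, by (a) or because it is not full. ∎

**Lemma 6.3.** *Let $\varphi$ be a valid partial colouring, and let $\mathcal X$ be a set of clusters whose escorts are coloured and whose cores are uncoloured. Suppose that each colour class of $\varphi$ has $w_X$-weight at most $6\Delta^{0.95}$ for every $X\in\mathcal X$. Then $\varphi$ extends validly to the cores of these clusters, in such a way that the colouring of these cores is balanced for all clusters.*

*Proof.* For $X\in\mathcal X$, choose a set $P(X)$ of $|Z(X)|$ colours that are not used on members of $X$. This is possible because $X$ has at most $c$ members.

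Define a bipartite graph $H_X$ by joining $z\in Z(X)$ to $x\in P(X)$ if $z$ has no out-neighbour of colour $x$ or no in-neighbour of colour $x$. Each $z$ is non-adjacent in $H_X$ to at most $2\mu$ colours of $P(X)$.

Let $x\in P(X)$. At most one item heavy for $X$ has colour $x$, because such items are rivals. By Lemma 5.2, there is a direction in which this item, if it exists, is joined to at most $0.91\Delta$ vertices of $Z(X)$. The other items of colour $x$ are joined to at most $6\Delta^{0.95}$ vertices of $Z(X)$. So $x$ has degree at least $\Delta/20$ in $H_X$.

For every $z$ in one of the cores to be coloured and every $x\in[c]$, *mark* the pair $(z,x)$ independently with probability $\Delta^{-0.7}$. Let $H'_X$ be obtained from $H_X$ by deleting each edge $zx$ such that $(z',x)$ is marked for some neighbour $z'$ of $z$ in another core. Consider the following events.

* $E_z$: more than $6\Delta^{0.3}$ pairs $(z,x)$ are marked.
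* $E_{X,x}$, for any cluster $X$ and colour $x$: the vertices $z$ with $(z,x)$ marked have $w_X$-weight more than $\Delta^{0.95}$.
* $E_X$, for $X\in\mathcal X$: no event $E_{X,x}$ occurs, no event $E_{z'}$ occurs for a neighbour $z'$ of $Z(X)$ in another core, and yet the marked edges of $H'_X$ contain no perfect matching.

The expectations in the first two events are at most $\Delta^{0.3}$ and $4\Delta^{0.83}$. By Lemma 3.1, each has probability at most $2^{-\Delta^{0.05}}$.

For $E_X$, condition on all marks outside $Z(X)$. They determine $H'_X$ and the events named in the definition of $E_X$. Suppose that none of these events occurs. Then in $H'_X$ each $z$ misses at most $2\mu+24\mu\Delta^{0.3}\le\Delta^{0.9}$ colours, and each colour has degree at least $\Delta/20-\Delta^{0.95}\ge\Delta/25$. Lemma 3.4 gives $\Pr(E_X)\le\exp(-\Delta^{0.2})$.

Each event depends on at most $\Delta^3$ marks, and each mark affects at most $\Delta^3$ events. By Lemma 3.2, we can avoid all the events. Colour each core according to a perfect matching of marked edges of $H'_X$.

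The vertices newly coloured $x$ are pairwise non-adjacent, by the definition of $H'_X$. Each of them has no out-neighbour or no in-neighbour in the old class of $x$. By (A2), the extension is valid. It is balanced because no event $E_{X,x}$ occurs. ∎

*Proof of Theorem 2.1.* We colour the minimal counterexample in five stages.

1. Colour $R$ by Lemma 6.2.
2. Colour $S$ by Lemma 6.1, with $\beta=\Delta^{0.7}$ and with $\mathcal X$ the set of all clusters. By Lemma 5.3, each item of $S$ always has at least $\Delta^{0.8}/4-15\Delta^{0.73}\ge2\beta$ free colours.
3. Colour the cores of the early clusters by Lemma 6.3. Their escorts are contained in $S$, and so far we have used four balanced colourings.
4. Colour $W$ by Lemma 6.1, with $\beta=\sqrt\Delta/5$ and with $\mathcal X$ the set of late clusters. For these clusters the total weight is at most $2\Delta^{1.3}\le\beta\Delta^{0.9}$. By Lemma 5.1, each item of $W$ always has at least $\sqrt\Delta/2-3\Delta^{0.4}\ge2\beta$ free colours.
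5. Colour the cores of the late clusters by Lemma 6.3. The current colouring is the union of six colourings that are balanced for them.

This gives a colouring of $V$, a contradiction. ∎

For smaller $t$, reducers can be discarded.

**Corollary 6.4.** *If $c$ is large and $(t+1)(t+2)<c$, then every critical system with $\Delta_{max}\le\Delta$ has at most $\Delta+3\mu$ vertices.*

*Proof.* Otherwise Theorem 2.1 gives a reducer $(Z,B)$. The proper subset $Z\cup B$ has a colouring, in which $B$ must be monochromatic. So $B$ is admissible. Take a colouring of the vertices outside $Z\cup B$. Colour $B$ greedily, which is possible since $(t+1)(t+2)<c$, and give the other $c-1$ colours to $Z$. This contradicts criticality. ∎

*Proof of Theorem 1.2.* Let $D$ be $(c+1)$-vertex-dicritical with $\Delta_{max}(D)\le\Delta$, and let $n=|V(D)|$. Corollary 6.4 gives $n\le\Delta+3\mu$.

Partition $V(D)$ into as many non-empty sets $V_i$ as possible, subject to distinct sets being completely joined by digons. Put $n_i=|V_i|$ and $k_i=\vec\chi(D[V_i])$. Then $\sum k_i=c+1$, and each $D[V_i]$ is $k_i$-vertex-dicritical. By Theorem 3.3, $n_i\ge2k_i-1$. If $n_i>1$, then $k_i\ge2$, and so $n_i\le3(n_i-k_i)$.

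Thus all but at most $3(n-c-1)$ vertices are universal. Since $3(n-c-1)<n$, there is a universal vertex. Its degree gives $n\le c+t+1$, and then $3(n-c-1)\le3t$. ∎

The theorem also applies to the geometric mean of the two degrees, a parameter studied in [8, 9].

**Corollary 6.5.** *Let $c$ be large and $(2t+1)(2t+2)<c$. If $d^+(v)d^-(v)\le(c+t)^2$ for every vertex $v$ of a digraph $D$, then $D$ is $c$-dicolourable if and only if all its closed neighbourhoods are.*

*Proof.* In a $(c+1)$-vertex-dicritical induced subdigraph, all in- and out-degrees are at least $c$. They are therefore at most $(c+t)^2/c<c+2t+1$. Apply Theorem 1.2 with $2t$ in place of $t$. ∎

## 7 Recognition algorithm and hardness

*Proof of Theorem 1.3.* We may assume that $\Delta\ge c$, and we put $t=\Delta-c$. The inequality $\Delta\le c+\lceil\sqrt c\,\rceil-2$ is equivalent to $(t+1)^2<c$, and also to $(t+1)(t+2)\le\Delta$. If it fails, the problem is NP-complete for symmetric digraphs by [6].

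Suppose that it holds. Start with the system of acyclic sets of the input digraph. While there is a reducer $(Z,B)$, proceed as follows.

* If $B$ is inadmissible, answer no.
* Otherwise delete $Z$ and contract $B$ to a single vertex, removing loops and parallel arcs. Declare a set admissible if the set it represents was admissible before the contraction.

The result is again a system. It satisfies $\Delta_{max}\le\Delta$, because the new vertex has in- and out-degree at most $(t+1)(t+2)$.

The operation preserves colourability. Indeed, $B$ is monochromatic in every colouring of the old system. Conversely, a colouring of the new system extends by giving $Z$ the $c-1$ colours that are not on $B$.

When no reducer remains, Theorem 2.1 shows that the system has a colouring if and only if every set of at most $\Delta+3\mu$ vertices has one. For fixed $c$, both this test and the search for reducers take polynomial time. Each admissibility query is an acyclicity test in the input digraph. ∎

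*Proof of Theorem 1.4.* The case $\ell<c$ follows from [13], and the case $\ell=c$ from the algorithm of [1]. For hardness, it suffices to consider graphs in which all vertices but one have degree at most $c+1$, since the corresponding symmetric digraphs have $\lambda\le c+1$. For $c=3$, the problem is NP-complete already for graphs of maximum degree four [7].

Let $c\ge4$. By Tovey [19], satisfiability is NP-complete when each clause has two or three variables and each variable occurs at most three times. Given such a formula, take a vertex $r$ and, for each clause, a clique of size $c$. In each clique, designate one vertex for each literal of the clause, and join all other vertices to $r$. Join two designated vertices if they represent opposite literals. Every vertex other than $r$ has degree at most $c+1$.

In a $c$-colouring, the colour of $r$ appears in every clique, necessarily on a designated vertex. No two of these vertices represent opposite literals, so the formula is satisfiable.

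Conversely, given a satisfying assignment, give colour $c$ to $r$ and to one true literal of each clause. The other designated vertices induce the union of a forest and a matching. This graph has maximum degree at most three and contains no $K_4$. By Brooks' Theorem it can be coloured with the colours $1,2,3$. Complete each clique with its unused colours, none of which is $c$. ∎

## 8 The hypergraph case

Let $H$ be a hypergraph whose edges have size at least two, and in which each vertex lies in at most $\Delta$ edges. Place a directed cycle on the vertices of each edge, and let $D$ be the union of these cycles. Then $\Delta_{max}(D)\le\Delta$.

Call a set admissible if it contains no edge of $H$. Suppose that an edge is contained in $A_1\cup A_2$ and meets both of these disjoint sets. Then its cycle has an arc from $A_1$ to $A_2$. Hence (A2) holds, and the colourings of this system are exactly the proper $c$-colourings of $H$. Corollary 6.4 and the algorithm of Section 7 now give the following.

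**Theorem 8.1.** *Let $c$ be large, and consider hypergraphs of maximum degree at most $c+t$. If $(t+1)(t+2)<c$, such a hypergraph is $c$-colourable if and only if all its induced subhypergraphs on at most $c+4c^{0.53}$ vertices are. If $(t+1)^2<c$, then $c$-colourability can be decided in polynomial time for fixed $c$.*

Theorem 1.4 is proved using graphs. It therefore also shows that the characterisation of Schweser, Stiebitz and Toft [16], for hypergraphs of local edge-connectivity at most $c$, has no polynomially checkable extension to connectivity $c+1$ unless P = NP.

## 9 Open questions

We have not estimated $c_0$, and our algorithm decides colourability without producing a colouring. For graphs, Molloy and Reed [12] also construct the colouring.

The maximum out-degree lies between $\lambda$ and $\Delta_{max}$, so Theorems 1.3 and 1.4 leave its behaviour undetermined. The case $t=1$ is settled in [8]. Our proof uses the bound on in-degrees both in the Local Lemma and in Lemma 5.3.

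**Question 9.1.** Do Theorems 1.2 and 1.3 remain true when only the out-degrees are bounded by $c+t$?
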